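\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Differential inclusions by a continuity method]{A short proof of the
Duncan--Nguyen theorem on differential inclusions for the Schouten tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g_0)$ be a closed Riemannian manifold, $n\geq 3$, carrying a continuous
conformal metric whose Schouten tensor lies in the closure of a cone $\Gamma$ in
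the viscosity sense. Duncan \& Nguyen determined when there is a smooth conformal
metric whose Schouten tensor, or trace-modified Schouten tensor, lies in $\Gamma$,
and they solved the associated nonlinear eigenvalue problem. We give a short proof
of both results under the original hypotheses. We add a positive definite tensor to
the Schouten tensor and then remove it by a continuity method in which the
eigenvalue is an unknown. The continuous metric is only compared with smooth
functions, in order to bound this eigenvalue from below. The proof needs no
regularisation of viscosity subsolutions, no degree theory and no information on
the Yamabe invariant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Throughout, $(M^n,g_0)$ is a smooth, closed, connected Riemannian manifold with
$n\geq3$, and $[g_0]$ is its class of smooth conformal metrics. The Yamabe problem
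asks for a metric of constant scalar curvature in $[g_0]$. Its fully nonlinear
versions, which go back to Viaclovsky \cite{Via00} and Chang, Gursky \& Yang
\cite{CGY02}, prescribe a symmetric function of the eigenvalues
$\lambda(g^{-1}A_g^t)$ of
\[
A_g^t=\frac1{n-2}\Big(\Ric_g-\frac{tR_g}{2(n-1)}\,g\Big),\qquad t\leq1.
\]
Here $A_g=A_g^1$ is the Schouten tensor. For the elementary symmetric polynomial
$\sigma_k$, the resulting equation is elliptic at metrics with
\begin{equation}\label{adm}
\lambda(g^{-1}A_g^t)\in\Gamma_k^+
=\{\lambda\in\mathbb R^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}
\quad\text{on }M^n,
\end{equation}
and most existence theorems take one such metric as given.

When $k=2$, metrics satisfying \eqref{adm} have been produced from integral
conditions by Chang, Gursky \& Yang \cite{CGY02} and Gursky \& Viaclovsky
\cite{GV03} for $n=4$, by Catino \& Djadli \cite{CD10} for $n=3$, and by Ge, Lin \&
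Wang \cite{GLW10} for all $n\geq 3$; see also the recent work of Ge, Wang \& Wei
\cite{GWW26}. Duncan \& Nguyen \cite{DN} started instead from a weak form of the
inclusion itself, understood in the viscosity sense of Li \cite{Li09} (see
Definition \ref{visc}). Writing $g_u=e^{-2u}g_0$, their main theorem reads as
follows.\footnote{Numbered references to \cite{DN} are to the arXiv version of
August 2022.}

\begin{thm}[{\cite[Theorem 1.1]{DN}}]\label{main}
Let $2\leq k\leq n$, and let $\hat u\in C^0(M^n)$ satisfy
$\lambda(g_{\hat u}^{-1}A_{g_{\hat u}})\in\overline{\Gamma_k^+}$ on $M^n$ in the
viscosity sense.
\begin{enumerate}
\item[1.] Fix $t<1$. Then \eqref{adm} holds for some $g\in[g_0]$ if and only if
$g_{\hat u}$ is not a smooth Ricci-flat metric.
\item[2.] For $t=1$, \eqref{adm} holds for some $g\in[g_0]$ if and only if no
$w\in C^{1,1}(M^n)$ satisfies $\lambda(g_w^{-1}A_{g_w})\in\partial\Gamma_k^+$
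almost everywhere.
\end{enumerate}
\end{thm}

Our aim is to give a simpler proof of Theorem \ref{main}, and of the more general
result from which it is deduced in \cite{DN}. The latter concerns pairs
$(f,\Gamma)$ such that
\begin{align}
&\Gamma\subset\mathbb R^n\text{ is an open convex symmetric cone with vertex $0$,
and }\Gamma_n^+\subseteq\Gamma\subsetneq\Gamma_1^+,\label{H1}\\
&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric, concave and
homogeneous of degree one},\label{H2}\\
&f>0\text{ and }f_{\lambda_1},\dots,f_{\lambda_n}>0\text{ in }\Gamma,
\qquad f=0\text{ on }\partial\Gamma.\label{H3}
\end{align}
The model case is $(\sigma_k^{1/k},\Gamma_k^+)$ with $k\geq2$. Put $e=(1,\dots,1)$
and $e_1=(1,0,\dots,0)$. For $\tau\in(0,1]$ let
\[
\lambda^\tau=\tau\lambda+(1-\tau)\sigma_1(\lambda)e,\qquad
\Gamma^\tau=\{\lambda:\lambda^\tau\in\Gamma\},\qquad
f^\tau(\lambda)=f(\lambda^\tau).
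\]
The hypothesis of Theorem \ref{main} is replaced by
\begin{equation}\label{sub}
\hat u\in C^0(M^n),\qquad
\lambda(g_{\hat u}^{-1}A_{g_{\hat u}})\in\overline\Gamma
\ \text{ on $M^n$ in the viscosity sense},
\end{equation}
and one looks for a solution $(u,\mu)\in C^\infty(M^n)\times(0,\infty)$ of the
\emph{nonlinear eigenvalue problem}
\begin{equation}\label{eig}
f^\tau\big(\lambda(g_0^{-1}A_{g_u})\big)=\mu,\qquad
\lambda(g_0^{-1}A_{g_u})\in\Gamma^\tau\quad\text{on }M^n.
\end{equation}

\begin{thm}[{\cite[Theorem 1.7]{DN}}]\label{general}
Assume \eqref{H1}--\eqref{sub}.
\begin{enumerate}
\item[1.] Fix $\tau\in(0,1)$. Then \eqref{eig} has a solution if and only if
$g_{\hat u}$ is not a smooth Ricci-flat metric.
\item[2.] Problem \eqref{eig} has a solution for every $\tau\in(0,1]$ if and only
if no $w\in C^{1,1}(M^n)$ satisfies $\lambda(g_w^{-1}A_{g_w})\in\partial\Gamma$
almost everywhere.
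\end{enumerate}
For each $\tau\in(0,1]$, any two solutions have the same $\mu$, and their
eigenfunctions differ by a constant.
\end{thm}

The proof in \cite{DN} has four stages. An obstacle problem is used to show that
the Yamabe invariant is positive, except in the Ricci-flat case. A strong
comparison principle between semicontinuous subsolutions and $C^{1,1}$
supersolutions is proved by sup-convolution and the
Alexandrov--Bakelman--Pucci estimate. This gives $C^0$ bounds for auxiliary
equations with right hand side $h(x,u)$, which are solved by degree theory,
deforming $\tau$ from a metric of positive scalar curvature. Finally, \eqref{eig}
is reached by taking $h=e^{\beta u}$ and letting $\beta\to0$.

We replace these stages by one continuity argument, in which the cone does not
move. Choose $K>0$ so that $P=Kg_0-A_{g_0}\geq g_0$, and consider
\[
f\big(\lambda(g_0^{-1}(A_{g_u}+sP))\big)=\mu,\qquad 0\leq s\leq1,
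\]
with both $u$ and $\mu$ unknown. Constant functions solve this at $s=1$. The
equation does not see additive constants in $u$, so no separate $C^0$ estimate is
needed, and the path can only break down if $\mu$ tends to zero. But at a maximum
point of $\hat u-u$, hypothesis \eqref{sub} gives $\mu\geq sf(e)$. We can therefore
let $s\to0$, and we obtain either an eigenfunction or a $C^{1,1}$ function $w$
whose Schouten tensor lies on $\partial\Gamma$. This is the content of the second
statement. For the first, we apply the same construction to $\Gamma^\tau$, which
contains $e_1$. If $\hat u-w$ is not constant, then adding a Hopf barrier to
$\hat u-u$ gives a positive lower bound for $\mu$ that is independent of $s$.

Several ingredients come from earlier work. Deforming the background Schouten
tensor to a multiple of the metric is a known device, used for instance in the
degree argument of Gursky \& Viaclovsky \cite{GV07}. Treating a constant as an
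unknown in the continuity method is familiar from complex geometry
\cite{TW10,Sze18}. The second derivative estimate is a special case of that of Chen
\cite{Che05}, and Lemma \ref{ae} rests on Bony's maximum principle \cite{Bon67}; we
include proofs of both. The idea of reaching the Ricci-flat case by identifying
$\hat u$ with a degenerate limit, and then using
$\overline\Gamma\cap\partial\Gamma^\tau=\{0\}$, is from \cite{DN}. Exponential
barriers are also used by Yuan \cite{Yua25} to make smooth weak inclusions strict,
for $-A_g$ and related tensors. Our contribution is the observation that, along
the path above, all that is needed from \eqref{sub} for existence is a lower bound
for a single number, and that this bound can be read off at a maximum point.

\subsection{Further consequences}

The argument also recovers \cite[Theorem 1.9 and Corollary 1.10]{DN}:

\begin{thm}\label{refine}
Assume \eqref{H1}--\eqref{sub} and $e_1\in\Gamma$.
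\begin{enumerate}
\item[1.] If $\hat u$ is not a viscosity solution of
$\lambda(g_u^{-1}A_{g_u})\in\partial\Gamma$, then \eqref{eig} has a solution for
every $\tau\in(0,1]$.
\item[2.] If $\hat u$ is such a viscosity solution, then $\hat u\in C^{1,1}(M^n)$,
and any other continuous viscosity solution differs from $\hat u$ by a constant.
\end{enumerate}
\end{thm}

\begin{rmk}
We neither use nor reprove the local strong comparison principle
\cite[Theorem 2.3]{DN} or the existence theorem for general right hand sides
\cite[Theorem 3.1]{DN}. The results that we quote are classical, and are stated at
the start of Section \ref{prelim}.
\end{rmk}

Section \ref{prelim} fixes notation and treats $C^{1,1}$ functions. In Section
\ref{proofs} we carry out the continuity argument and prove Theorems \ref{main} and
\ref{general}. Theorem \ref{refine} is deduced in Section \ref{last}. Appendix
\ref{app} contains an elementary lemma on cones.

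\section{Preliminaries and a weak comparison principle}\label{prelim}

Derivatives, norms, traces and distances are taken with respect to $g_0$. For a
symmetric $2$-tensor $B$ we write $B\in\Gamma$ and $f(B)$ in place of
$\lambda(g_0^{-1}B)\in\Gamma$ and $f(\lambda(g_0^{-1}B))$. We set
\begin{equation}\label{law}
A[u]=A_{g_u}=\nabla^2u+du\otimes du-\tfrac12|du|^2g_0+A_{g_0}.
\end{equation}
Since $\Gamma$ is a cone, $\lambda(g_u^{-1}A_{g_u})\in\Gamma$ is the same as
$A[u]\in\Gamma$, and likewise for $\overline\Gamma$ and $\partial\Gamma$. Note that
$A[u+c]=A[u]$ for constants $c$. If $u,v\in C^2$ and $u-v$ has a local maximum at
$x$, then $A[u]\leq A[v]$ at $x$.

We quote the following facts.

\begin{enumerate}
\item[(F1)] The symmetric matrices $B\in\Gamma$ form an open convex cone. On it,
$f$ is smooth and concave, and $F^{ij}=\partial f/\partial B_{ij}$ is positive
definite \cite[Section 3]{CNS85}.

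\item[(F2)] Let $L=a^{ij}\nabla_{ij}+b^i\nabla_i$ be elliptic on $M^n$, with
smooth coefficients. Any $\phi\in C^2(M^n)$ with $L\phi\geq0$ is constant, and
$L-1:C^{2,\alpha}(M^n)\to C^\alpha(M^n)$ is an isomorphism for $\alpha\in(0,1)$
\cite[Theorem 3.5 and Chapter 6]{GT}.

\item[(F3)] A $C^{2,\alpha}$ solution of a smooth elliptic equation
$G(x,Du,D^2u)=0$ is smooth. If $G$ is concave in $D^2u$ and uniformly elliptic
along the solution, then the interior $C^m$ norms of $u$ are bounded in terms of
$m$, its $C^2$ norm, the ellipticity constants and bounds for the derivatives of
$G$. This is the Evans--Krylov theorem together with Schauder theory
\cite[Theorem 17.14 and Lemma 17.16]{GT}.
\end{enumerate}

By (F1) and homogeneity, $\Gamma+\overline\Gamma\subseteq\Gamma$ and
\begin{equation}\label{super}
f(B+B')\geq f(B)+f(B')\geq f(B)\quad\text{for }B,B'\in\overline\Gamma.
\end{equation}
By \eqref{H1}, $\overline\Gamma$ contains all nonnegative tensors. Hence membership
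of $\Gamma$ or $\overline\Gamma$ is preserved when a tensor is increased, and $f$
is monotone.

\begin{defn}\label{visc}
Let $v\in C^0(M^n)$. We call $v$ a \emph{subsolution} for $\Gamma$ if
$A[\phi](x)\in\overline\Gamma$ whenever $\phi$ is $C^2$ near $x$ and $v-\phi$ has a
local maximum at $x$. We call $v$ a \emph{supersolution} for $\Gamma$ if
$A[\phi](x)\notin\Gamma$ whenever $\phi$ is $C^2$ near $x$ and $v-\phi$ has a local
minimum at $x$. Condition \eqref{sub} means that $\hat u$ is a subsolution, and a
\emph{viscosity solution} of $\lambda(g_u^{-1}A_{g_u})\in\partial\Gamma$ is a
function that is both.
\end{defn}

For $w\in C^{1,1}(M^n)$, call $x$ \emph{regular} if $dw$ is differentiable at $x$.
Almost every point is regular, by Rademacher's theorem. Given a regular point $x$
and $\delta>0$, we can modify the second order Taylor polynomial of $w$ to obtain
smooth functions $q_\pm$ near $x$ such that
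\begin{equation}\label{q}
\pm(w-q_\pm)\text{ has a strict local maximum at }x,\qquad
A[q_\pm](x)=A[w](x)\pm\delta g_0.
\end{equation}

The next lemma is well known; compare \cite{Bon67} and \cite[Lemma 2.5]{LNW20}.

\begin{lem}\label{ae}
Let $w\in C^{1,1}(M^n)$.
\begin{enumerate}
\item[1.] If $w$ is a subsolution for $\Gamma$, then $A[w]\in\overline\Gamma$ a.e.
\item[2.] If $A[w]\notin\Gamma$ a.e., then $w$ is a supersolution for $\Gamma$. In
particular, no smooth function $u$ has $A[u]\in\Gamma$ on all of $M^n$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first statement, test with $q_+$ and let $\delta\to0$.

For the second, let $E$ be the null set of points that are not regular or at which
$A[w]\in\Gamma$. Suppose $z=\phi-w$ has a local maximum at $x_0$, and take
coordinates centred there. For small $\ep>0$, the function $\zeta=z-\ep|x|^2$ has
Lipschitz gradient on the coordinate ball $B_\ep$, so $D\zeta(E\cap B_\ep)$ is a
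null set. Pick a vector $\xi$ outside this set with $|\xi|<\ep^2$. Then
$\zeta-\xi\cdot x<\zeta(0)$ on $\partial B_\ep$, so $\zeta-\xi\cdot x$ has an
interior maximum point $x_\ep$. There $D\zeta=\xi$, whence $x_\ep\notin E$,
$|Dz|\leq3\ep^2$ and $D^2z\leq2\ep I$. It follows that
$A[\phi]-C\ep g_0\leq A[w]$ at $x_\ep$, with $C$ independent of $\ep$, and so
$(A[\phi]-C\ep g_0)(x_\ep)\notin\Gamma$. Letting $\ep\to0$ gives
$A[\phi](x_0)\notin\Gamma$. For the last assertion, take $\phi=u$ and let $x_0$ be
a maximum point of $u-w$.
\end{proof}

\section{Proof of Theorem \ref{general} and related results}\label{proofs}

Both existence statements will be derived from the following proposition, applied
once to $(f,\Gamma)$ and once to $(f^\tau,\Gamma^\tau)$.

\begin{prop}\label{key}
Assume \eqref{H1}--\eqref{sub}, and suppose that \eqref{eig} has no solution for
$\tau=1$. Then there is a function $w\in C^{1,1}(M^n)$ with the following
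properties:
\begin{enumerate}
\item[1.] $A[w]\in\partial\Gamma$ a.e.~on $M^n$.
\item[2.] If $e_1\in\Gamma$, then every subsolution for $\Gamma$ differs from $w$
by a constant.
\end{enumerate}
\end{prop}

Fix a point $o\in M^n$, and a constant $K>0$ with $P=Kg_0-A_{g_0}\geq g_0$. For
$s\in[0,1]$ we seek $u\in C^\infty(M^n)$ such that
\begin{equation}\label{path}
W:=A[u]+sP\in\Gamma,\qquad f(W)=\mu\quad\text{on }M^n,\qquad\text{where }\mu=u(o).
\end{equation}
The condition $\mu=u(o)$ just fixes the free additive constant in $u$. We estimate
solutions of \eqref{path} in Section \ref{s:est}, prove Proposition \ref{key} in
Section \ref{s:key}, and deduce the theorems in Section \ref{s:thm}.

\subsection{The \textit{a priori} estimates}\label{s:est}

\begin{lem}\label{est}
Solutions of \eqref{path} satisfy $\|u\|_{C^2(M^n)}\leq C$, where $C$ is
independent of $u$ and $s\in[0,1]$. For each $\mu_0>0$, the set of solutions
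$(u,s)$ with $\mu\geq\mu_0$ is compact in $C^\infty(M^n)\times[0,1]$.
\end{lem}

\begin{proof}
Following Chen \cite{Che05}, we apply the maximum principle to
$H=\Delta u+|du|^2$. The tensor $S=A_{g_0}+sP$ is bounded in $C^2$ uniformly in
$s$, and
\begin{equation}\label{trace}
0<\tr W=\Delta u-\tfrac{n-2}2|du|^2+\tr S=H-\tfrac n2|du|^2+\tr S.
\end{equation}
As $n\geq3$, this gives $|du|^2\leq CQ$, where $Q=1+|\nabla^2u|$.

We work in an orthonormal frame, with subscripts denoting covariant derivatives.
The matrix $a^{ij}=F^{ij}(W)/\sum_kF^{kk}(W)$ is positive definite with trace one.
Define
\[
\mathcal L\phi=a^{ij}\phi_{ij}+2a^{ij}u_i\phi_j-u_l\phi_l.
\]
Since $f(W)$ is constant and $f$ is concave, we have $a^{ij}\nabla_kW_{ij}=0$ and
$a^{ij}\Delta W_{ij}\geq0$. We expand these using \eqref{law} and the commutation
formulae
\[
u_{ijk}=u_{kij}+O(|du|),\qquad
u_{ijkk}=(\Delta u)_{ij}+O(|du|+|\nabla^2u|).
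\]
The result is
\begin{align*}
0&=2u_k\,a^{ij}\nabla_kW_{ij}=\mathcal L|du|^2-2a^{ij}u_{ki}u_{kj}+O(Q),\\
0&\leq a^{ij}\Delta W_{ij}
=\mathcal L(\Delta u)+2a^{ij}u_{ki}u_{kj}-|\nabla^2u|^2+O(Q).
\end{align*}
Adding the two lines gives $\mathcal LH\geq|\nabla^2u|^2-CQ$. At a maximum point of
$H$ we have $\mathcal LH\leq0$, so $Q\leq C$ at that point. Hence $H\leq C$ on
$M^n$.

Now \eqref{trace} bounds both $|du|$ and $\tr W$, and Lemma \ref{cone} bounds
$|W|$. This in turn bounds $|\nabla^2u|$ and $u(o)=f(W)$, which proves the $C^2$
estimate.

If $\mu\geq\mu_0$, then $W$ takes values in
$\{B\in\overline\Gamma:|B|\leq C,\ f(B)\geq\mu_0\}$. This is a compact convex
subset of $\Gamma$, because $f=0$ on $\partial\Gamma$. The equation is therefore
uniformly elliptic and concave, and compactness follows from (F3).
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{s:key}

\begin{proof}[Proof of Proposition \ref{key}]
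We first solve \eqref{path} for all $s>0$, then construct $w$ by letting $s\to0$,
and finally compare $w$ with subsolutions.\medskip

\noindent\textbf{Step 1:} Let $I$ be the set of $s\in(0,1]$ for which \eqref{path}
has a solution. The constant $u=Kf(e)$ shows that $1\in I$.

To see that $I$ is open, linearise the map $u\mapsto f(A[u]+sP)-u(o)$ at a
solution. We obtain $\phi\mapsto L\phi-\phi(o)$, where
$L=(\sum_kF^{kk})\mathcal L$ is elliptic and has no zeroth order term. As a map
$C^{2,\alpha}\to C^\alpha$, the linearisation is a compact perturbation of the
isomorphism $L-1$, so it has index zero. Suppose $L\phi=\phi(o)$. Evaluating at a
maximum and at a minimum of $\phi$ gives $\phi(o)=0$, and then $\phi\equiv0$ by
(F2). The linearisation is thus invertible, and $I$ is open by the implicit
function theorem and (F3).

To see that $I$ is closed in $(0,1]$, let $u$ solve \eqref{path} and let $x$ be a
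maximum point of $\hat u-u$. Then $A[u](x)\in\overline\Gamma$ by \eqref{sub}, and
\eqref{super} gives
\[
\mu=f(A[u]+sP)(x)\geq f(sP)(x)\geq sf(e).
\]
Closedness now follows from Lemma \ref{est}. Hence $I=(0,1]$.\medskip

\noindent\textbf{Step 2:} Take $s_j\to0^+$, with corresponding solutions $u_j$ and
constants $\mu_j$. Then $\mu_j\to0$, since otherwise Lemma \ref{est} would produce
a solution of \eqref{path} with $s=0$, that is, of \eqref{eig} with $\tau=1$. By
the $C^2$ estimate, we may assume that $u_j\to w$ in $C^1(M^n)$, with
$w\in C^{1,1}(M^n)$.

Let $x$ be a regular point of $w$, and let $q_\pm$ be as in \eqref{q}. For large
$j$, the function $\pm(u_j-q_\pm)$ has a local maximum at a point $x_j^\pm$, and
$x_j^\pm\to x$. At $x_j^+$ we have $A[q_+]+s_jP\geq A[u_j]+s_jP\in\Gamma$, so
$A[q_+](x)\in\overline\Gamma$. At $x_j^-$ we have $A[q_-]\leq A[u_j]+s_jP$. If
$A[q_-](x)$ were in $\Gamma$, this would give
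\[
\mu_j\geq f\big(A[q_-](x_j^-)\big)\longrightarrow f\big(A[q_-](x)\big)>0,
\]
which is impossible. Thus $A[w](x)+\delta g_0\in\overline\Gamma$ and
$A[w](x)-\delta g_0\notin\Gamma$ for every $\delta>0$. It follows that
$A[w](x)\in\partial\Gamma$, which is the first property.\medskip

\noindent\textbf{Step 3:} Suppose $e_1\in\Gamma$, and let $v$ be a subsolution. Put
$m=\max(v-w)$ and $Z=\{v-w=m\}$, and assume that $Z\neq M^n$. We will bound $\mu_j$
away from zero, contradicting Step 2.

As $M^n$ is connected, there is a point $p\notin Z$ for which $\rho=d(p,Z)$ is less
than a third of the injectivity radius. The function $r=d(p,\cdot)$ is smooth on
the closure of the annulus $U=\{\rho/2<r<2\rho\}$, with $|dr|=1$ there. Let
$\phi=\ep e^{-Nr}$, where $N\geq1$ and $\ep>0$. On $U$ we have $d\phi=-N\phi\,dr$
and $\nabla^2\phi=N^2\phi\,dr\otimes dr-N\phi\nabla^2r$. Since $|du_j|\leq C$,
\eqref{law} gives
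\begin{align*}
D_j:=A[u_j]-A[u_j-\phi]&=\nabla^2\phi+O\big(|d\phi|+|d\phi|^2\big)\\
&=N^2\phi\,\big(dr\otimes dr+O(N^{-1}+\ep)\big)\quad\text{on }U,
\end{align*}
with implicit constants independent of $j$, $N$ and $\ep$. The eigenvalues of
$dr\otimes dr$ are given by $e_1$, which lies in the open set $\Gamma$. We can
therefore fix $N$ large and $\ep$ small so that, for all $j$,
\begin{equation}\label{gain}
D_j\in\Gamma\quad\text{and}\quad
f(D_j)\geq c:=\tfrac12N^2\ep e^{-2N\rho}f(e_1)>0\quad\text{on }U.
\end{equation}
The compact set $\{r\leq\rho/2\}$ misses $Z$, so we may also require that
$v-w+\ep\leq m$ on it.

With these choices, $v-w+\phi\leq m+\ep e^{-2N\rho}$ outside $U$, whereas
$v-w+\phi=m+\ep e^{-N\rho}$ at a point of $Z$ nearest to $p$. Since $u_j\to w$
uniformly, for large $j$ the function $v-(u_j-\phi)$ attains its maximum over $M^n$
at some $x_j\in U$. As $v$ is a subsolution, $A[u_j-\phi](x_j)\in\overline\Gamma$.
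By \eqref{super} and \eqref{gain},
\[
\mu_j=f\big(D_j+A[u_j-\phi]+s_jP\big)(x_j)\geq f(D_j)(x_j)\geq c.
\]
This is the desired contradiction. Hence $Z=M^n$, and $v-w$ is constant.
\end{proof}

\subsection{Proof of Theorems \ref{general} and \ref{main}}\label{s:thm}

\begin{proof}[Proof of Theorem \ref{general}]
We treat the two statements in turn, and then uniqueness.\medskip

\noindent\textbf{Step 1:} Fix $\tau\in(0,1)$. If $g_{\hat u}$ is smooth and
Ricci-flat, then $A[\hat u]=0\notin\Gamma^\tau$. By Lemma \ref{ae}, no smooth $u$
has $A[u]\in\Gamma^\tau$ on $M^n$, so \eqref{eig} has no solution.

Conversely, suppose that \eqref{eig} has no solution. By Lemma \ref{cone}, the pair
$(f^\tau,\Gamma^\tau)$ satisfies \eqref{H1}--\eqref{H3}, and
$\overline\Gamma\setminus\{0\}\subset\Gamma^\tau$. In particular
$e_1\in\Gamma^\tau$, and $\hat u$ is a subsolution for $\Gamma^\tau$. Proposition
\ref{key}, applied to this pair, shows that $\hat u\in C^{1,1}(M^n)$ and
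$A[\hat u]\in\partial\Gamma^\tau$ a.e. By Lemma \ref{ae} we also have
$A[\hat u]\in\overline\Gamma$ a.e. Since
$\overline\Gamma\cap\partial\Gamma^\tau=\{0\}$, it follows that $A[\hat u]=0$ a.e.,
that is,
\[
\nabla^2\hat u=\tfrac12|d\hat u|^2g_0-d\hat u\otimes d\hat u-A_{g_0}.
\]
This identity holds in the sense of distributions, because $d\hat u$ is Lipschitz.
It shows that $\hat u\in C^l$ implies $\hat u\in C^{l+1}$ for each $l\geq1$. So
$g_{\hat u}$ is smooth with vanishing Schouten tensor, and hence is
Ricci-flat.\medskip

\noindent\textbf{Step 2:} If some $w\in C^{1,1}(M^n)$ has $A[w]\in\partial\Gamma$
a.e., then by Lemma \ref{ae} no smooth $u$ has $A[u]\in\Gamma$ on $M^n$, and
\eqref{eig} has no solution for $\tau=1$. Suppose there is no such $w$. Then
Proposition \ref{key} gives a solution for $\tau=1$. Moreover $g_{\hat u}$ is not a
smooth Ricci-flat metric, as $0\in\partial\Gamma$, so Step 1 gives a solution for
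each $\tau\in(0,1)$.\medskip

\noindent\textbf{Step 3:} Let $(u,\mu)$ and $(\check u,\check\mu)$ solve
\eqref{eig} for the same $\tau$, and put $z=u-\check u$. Evaluating at a maximum
and at a minimum of $z$ gives $\mu\leq\check\mu$ and $\mu\geq\check\mu$. If
$F^{ij}$ denotes the derivative of $f^\tau$ at $A[\check u]$, then concavity and
\eqref{law} yield
\[
0=f^\tau(A[u])-f^\tau(A[\check u])\leq F^{ij}\big(A[u]-A[\check u]\big)_{ij}
=F^{ij}z_{ij}+b^iz_i
\]
for a smooth vector field $b$. By (F2), $z$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(f,\Gamma)=(\sigma_k^{1/k},\Gamma_k^+)$. For $t\leq1$, set
$\tau=(1+\frac{1-t}{n-2})^{-1}\in(0,1]$. Then
\[
\tau A_g^t=\tau A_g+(1-\tau)\sigma_1(\lambda(g^{-1}A_g))\,g,
\]
so $g=g_u$ satisfies \eqref{adm} exactly when $A[u]\in\Gamma^\tau$ on $M^n$. In both
statements, existence now follows from Theorem \ref{general}. Non-existence follows
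from the second part of Lemma \ref{ae}, applied to $\hat u$ and $\Gamma^\tau$ in
the first statement, and to $w$ and $\Gamma$ in the second.
\end{proof}

\section{Refinements for cones containing $(1,0,\dots,0)$}\label{last}

When $e_1\in\Gamma$, both parts of Proposition \ref{key} apply to $\Gamma$ itself.

\begin{proof}[Proof of Theorem \ref{refine}]
Suppose first that \eqref{eig} has no solution for some $\tau\in(0,1]$. By Theorem
\ref{general} and Lemma \ref{ae}, it then has none for $\tau=1$. Proposition
\ref{key} shows that $\hat u\in C^{1,1}(M^n)$ with $A[\hat u]\in\partial\Gamma$
a.e., so $\hat u$ is a supersolution by Lemma \ref{ae}. Thus $\hat u$ is a
viscosity solution, which proves the first statement.

Now let $\hat u$ be a viscosity solution. For any smooth $u$, we have
$A[u]\notin\Gamma$ at a minimum point of $\hat u-u$, so \eqref{eig} has no solution
for $\tau=1$. By Proposition \ref{key}, all subsolutions agree up to constants with
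a single function $w\in C^{1,1}(M^n)$. This proves the second statement.
\end{proof}

\appendix

\section{A property of cones other than $\Gamma_1^+$}\label{app}

The following lemma is a variant of \cite[Lemma 3.3]{DN}.

\begin{lem}\label{cone}
Let $(f,\Gamma)$ satisfy \eqref{H1}--\eqref{H3}.
\begin{enumerate}
\item[1.] There is a constant $C$ such that $|\lambda|\leq C\sigma_1(\lambda)$ for
all $\lambda\in\overline\Gamma$.
\item[2.] For $\tau\in(0,1)$ we have
$\overline\Gamma\setminus\{0\}\subset\Gamma^\tau$, and $(f^\tau,\Gamma^\tau)$
satisfies \eqref{H1}--\eqref{H3}.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the symmetric convex cone $V=\overline\Gamma\cap\{\sigma_1=0\}$. The $n!$
permutations of any $\lambda\in V$ sum to zero, so $-\lambda\in V$, and $V$ is a
linear subspace. Suppose $0\neq\lambda\in V$. Two entries of $\lambda$ differ;
swapping them and subtracting, we find that $V$ contains every permutation of
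$(1,-1,0,\dots,0)$. Then $V=\{\sigma_1=0\}$, and
\[
\Gamma_1^+=\{ae:a>0\}+V\subseteq\Gamma+\overline\Gamma\subseteq\Gamma,
\]
contrary to \eqref{H1}. So $V=\{0\}$. Hence $\sigma_1$ is positive on the compact
set $\overline\Gamma\cap\{|\lambda|=1\}$, which gives the first statement.

If $0\neq\lambda\in\overline\Gamma$, then $\sigma_1(\lambda)>0$, and so
$\lambda^\tau\in\overline\Gamma+\Gamma\subseteq\Gamma$. This proves the inclusion,
and in particular $\Gamma_n^+\subseteq\Gamma^\tau$. The map
$\lambda\mapsto\lambda^\tau$ is a linear isomorphism that commutes with
permutations and multiplies $\sigma_1$ by a positive constant. It follows that
$\Gamma^\tau\subsetneq\Gamma_1^+$, and that the other conditions pass from
$(f,\Gamma)$ to $(f^\tau,\Gamma^\tau)$; for ellipticity, note that
$f^\tau_{\lambda_i}=\tau f_{\lambda_i}+(1-\tau)\sum_jf_{\lambda_j}>0$.
\end{proof}

\end{document}
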